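\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{epic}
\newcommand{\qed}{\hfill$\rule{.05in}{.1in}$ \vspace{.3cm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newcommand{\ga}{\gamma}
\newcommand{\es}{\emptyset}
\newcommand{\ad}{\sim}

\title{Infinitely Many Minimal Irredundance\\ Imperfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\it irredundance perfect} if the irredundance number $ir$ and the domination number $\ga$ agree on all its induced subgraphs. Zverovich, Skums and Volkmann showed that eleven forbidden induced subgraphs describe this property among $P_6$-free graphs. We prove that no finite list describes it among all graphs: for every $k\ge 5$ there is a minimal irredundance imperfect graph with irredundance number $k$. No finite list suffices even for triangle-free planar graphs of maximum degree 4 whose blocks are all $P_6$-free. The case of $P_7$-free graphs remains open.

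\vspace*{.3cm} {\footnotesize \noindent Keywords: {\it irredundance perfect graphs, irredundance number, domination number, forbidden induced subgraphs}}
\end{abstract}

Graphs in this paper are finite and simple. The open and closed neighborhoods of a vertex $x$ are $N(x)$ and $N[x]$, and $N[X]$ is the union of the sets $N[x]$ over $x\in X$. The notation $X\ad Y$ means that all edges between $X$ and $Y$ are present. A set $D$ {\it dominates} the vertices of $N[D]$, and the {\it domination number} $\ga(G)$ is the least size of a set dominating all of $G$.

The {\it private neighbors} of a vertex $x\in X$ are the elements of
$$
PN(x)=N[x]-N[X-\{x\}].
$$
The set $X$ is {\it irredundant} if each of its vertices has a private neighbor. The {\it irredundance number} $ir(G)$ is the least size of a maximal irredundant set. We say that a vertex $v$ {\it annihilates} $x\in X$ if $PN(x)\subseteq N[v]$. Maximality is tested by the following known criterion.

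\begin{prop}[see \cite{ZSV}]
\label{max}
An irredundant set $X$ of $G$ is maximal if and only if every vertex of $N[U]$, where $U=V(G)-N[X]$, annihilates a vertex of $X$.
\end{prop}

Indeed, a vertex $v\notin X$ has a private neighbor with respect to $X\cup\{v\}$ exactly when $v\in N[U]$, and $x\in X$ keeps one exactly when $v$ does not annihilate $x$.

The inequality $ir(G)\le\ga(G)$ always holds. A graph is {\it irredundance perfect} if equality holds for all its induced subgraphs, and {\it $k$-irredundance perfect} if it holds for all induced subgraphs $H$ with $ir(H)\le k$. A graph $G$ is {\it minimal irredundance imperfect} if $ir(G)<\ga(G)$ and all proper induced subgraphs of $G$ are irredundance perfect. Every characterization by forbidden induced subgraphs has to list all these minimal graphs.

Sufficient conditions for irredundance perfection were found by Bollob\'as and Cockayne \cite{Bol}, Favaron \cite{Fav}, Puech \cite{Pue}, and Volkmann and Zverovich \cite{VZ2}. This work recently led to an exact result, which is the closest predecessor of the present paper.

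\begin{thm}[Zverovich, Skums and Volkmann \cite{ZSV}]
\label{P6}
There are eleven explicit graphs such that a $P_6$-free graph is irredundance perfect precisely when none of them is an induced subgraph of it.
\end{thm}

A second approach restricts the irredundance number instead of the induced paths.

\begin{thm}[Henning \cite{Hen}]
The 2-irredundance perfect graphs are characterized by thirty forbidden induced subgraphs.
\end{thm}

Henning conjectured that every 4-irredundance perfect graph is irredundance perfect. Volkmann and Zverovich \cite{VZ1} disproved this and proposed several further conjectures. As I recall, these include the two below. I have not been able to check their original wording, and no proof here depends on the attribution.

\begin{conj}
\label{c1}
Every 5-irredundance perfect graph is irredundance perfect.
\end{conj}

\begin{conj}
\label{c2}
There are only finitely many minimal irredundance imperfect graphs.
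\end{conj}

Conjecture \ref{c2} says that Theorem \ref{P6} remains true without the hypothesis on $P_6$, for some longer finite list. We show that both conjectures are false, and that no other constant can replace 5 in Conjecture \ref{c1}.

For $k\ge5$, write $k=2m+3$ or $k=2m+4$ with $m\ge1$. The graph $G_k$, shown in Figure \ref{fig}, consists of {\it cells} $C_0,\dots,C_m$ and a {\it head}.

\begin{itemize}
\item For $0\le i<m$, put $C_i=\{p_i,q_i,b_i,b_i',y_i,u_i\}$ and $B_i=\{b_i,b_i'\}$. We take the edges $p_iq_i$ and $y_iu_i$, and let $B_i\ad\{q_i,y_i,p_{i+1}\}$. If $i\ge1$, we also take the edge $p_iu_i$.
\item The last cell $C_m$ consists of the path $(e,g,q_m,b_m,y_m,u_m)$ and the vertex $p_m$, with $p_m\ad\{e,q_m\}$.
\item The head contains the path $(a',a,c)$, and $c\ad p_0$. For even $k$, it also contains the path $(c,d,d')$. For odd $k$, we add the edge $cb_m$ instead.
\end{itemize}

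\begin{figure}[h!]
\begin{center}
\setlength{\unitlength}{0.9cm}
\thicklines
\begin{picture}(13.6,3.4)(-0.3,0.3)
\multiput(0,3)(1,0){2}{\circle*{0.2}}
\multiput(0,1)(1,0){5}{\circle*{0.2}}
\multiput(1,2)(1,0){2}{\circle*{0.2}}
\multiput(3,3)(1,0){2}{\circle*{0.2}}
\put(5,2){\circle*{0.2}}
\multiput(6,1)(1,0){3}{\circle*{0.2}}
\multiput(7,3)(1,0){2}{\circle*{0.2}}
\multiput(9,2)(2,0){2}{\circle*{0.2}}
\put(10,1){\circle*{0.2}}
\multiput(10,3)(1,0){4}{\circle*{0.2}}
\drawline(0,3)(1,3)(1,1)(0,1)
\drawline(1,2)(2,2)(3,3)(4,3)(5,2)(7,3)(8,3)(9,2)(10,3)(13,3)
\drawline(2,1)(4,1)(5,2)(6,1)(8,1)(9,2)(10,1)(11,2)(10,3)
\drawline(3,3)(4,1)
\drawline(3,1)(4,3)
\drawline(7,3)(8,1)
\drawline(7,1)(8,3)
\put(-0.1,3.25){$a'$}\put(0.9,3.25){$a$}\put(0.6,1.9){$c$}
\put(-0.1,0.45){$d'$}\put(0.9,0.45){$d$}
\put(1.6,2.3){$p_0$}\put(2.85,3.25){$q_0$}\put(3.85,3.25){$b_0$}
\put(1.85,0.45){$u_0$}\put(2.85,0.45){$y_0$}\put(3.85,0.45){$b_0'$}
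\put(4.85,2.4){$p_1$}\put(6.85,3.25){$q_1$}\put(7.85,3.25){$b_1$}
\put(5.85,0.45){$u_1$}\put(6.85,0.45){$y_1$}\put(7.85,0.45){$b_1'$}
\put(8.82,2.45){$p_2$}\put(9.85,3.25){$q_2$}\put(10.85,3.25){$b_2$}
\put(11.85,3.25){$y_2$}\put(12.85,3.25){$u_2$}
\put(9.9,0.45){$e$}\put(11.25,1.9){$g$}
\end{picture}
\end{center}
\caption{The graph $G_8$. Repeating the cell $C_1$ gives $G_{10},G_{12},\dots$ Deleting $d,d'$ and joining $c$ to $b_2$ gives $G_7$.}
\label{fig}
\end{figure}

The main result of the paper is the following.

\begin{thm}
\label{main}
For every $k\ge5$, the graph $G_k$ is minimal irredundance imperfect, with $ir(G_k)=k$ and $\ga(G_k)=k+1$.
\end{thm}

\pf
We first show that $G_k$ is not irredundance perfect.

\begin{lem}
\label{imp}
We have $ir(G_k)\le k$ and $\ga(G_k)=k+1$.
\end{lem}

\pf
Let $X$ consist of $c$, the vertices $q_i,b_i$ $(0\le i\le m)$ and, for even $k$, the vertex $d$. Then $|X|=k$, and the private neighborhoods are
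$$
PN(c)=\{a\},\quad PN(d)=\{d'\},\quad PN(q_m)=\{g\},
$$
$$
PN(q_i)=\{b_i'\}\ \ (i<m),\qquad PN(b_i)=\{y_i\}\ \ (i\le m).
$$
The set of vertices not dominated by $X$ is $U=\{a',e,u_0,\dots,u_m\}$, and
$$
N[U]-U=\{a,g,y_0,\dots,y_m,p_1,\dots,p_m\}.
$$
Now $a,a'$ annihilate $c$, and $e,g$ annihilate $q_m$. Also, $y_i,u_i$ annihilate $b_i$, and $p_{i+1}$ annihilates $q_i$. By Proposition \ref{max}, $X$ is maximal irredundant. The $k$ private neighbors together with $p_0$ dominate $G_k$, so $\ga(G_k)\le k+1$.

Suppose that a dominating set $D$ has at most $k$ vertices. It meets each of the sets $\{a,a'\}$, $\{e,g,q_m\}$, $\{y_m,u_m\}$ and, for even $k$, $\{d,d'\}$. It has at least two vertices in each $C_i$ with $i<m$, because $N[q_i]$, $N[y_i]$ and $N[u_i]$ lie in $C_i$ and no vertex belongs to all three. These lower bounds add up to $k$. Hence all of them are attained, and $c,p_m,b_m\notin D$. The only vertex of $D$ in $\{e,g,q_m\}$ must then dominate both $e$ and $q_m$, so it is $g$. Thus $D\cap C_m$ does not dominate $p_m$.

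Let $i<m$, and assume that $D\cap C_{i+1}$ does not dominate $p_{i+1}$. Then $p_{i+1}\notin D$, and $D$ contains a vertex of $B_i$. The second vertex of $D\cap C_i$ has to dominate both $u_i$ and the other vertex of $B_i$, so it is $y_i$. Therefore $D\cap C_i$ does not dominate $p_i$. By induction, $D\cap C_0$ does not dominate $p_0$. Since $c\notin D$, this is a contradiction.
\qed

By Lemma \ref{imp}, $G_k$ has an induced subgraph $H$ that is minimal irredundance imperfect. Let $X$ be a maximal irredundant set of $H$ with $|X|=ir(H)$. It suffices to prove that $H=G_k$ and $|X|=k$. From now on, neighborhoods and private neighborhoods are taken in $H$. Following \cite{ZSV}, put
$$
U=V(H)-N[X],\qquad W=\{w\in V(H)-X: |N(w)\cap X|\ge2\}.
$$
Every vertex outside $X\cup U\cup W$ is a private neighbor of some vertex of $X$. The next lemma is Lemma 1 of \cite{ZSV}; we include a short proof.

\begin{lem}
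\label{iso}
Every vertex of $X$ has a neighbor in $X$.
\end{lem}

\pf
Suppose that $x\in X$ has none, and put $H'=H-N[x]$. In $H'$, the vertices of $X-\{x\}$ have the same private neighborhoods as before, and the set of undominated vertices is still $U$. No vertex of $H'$ annihilates $x$ in $H$, since $x\in PN(x)$. By Proposition \ref{max}, $X-\{x\}$ is maximal irredundant in $H'$. Hence $ir(H')\le |X|-1<\ga(H)-1\le\ga(H')$, which contradicts the minimality of $H$.
\qed

So each $x\in X$ has a neighbor in $X$, and its private neighbors lie outside $X$. Call a vertex {\it major} if its degree in $G_k$ is at least 3. A vertex of $X$ must be major if it has a neighbor in $W$, or if it has two private neighbors.

For $i<m$, we call $B_i$ a {\it pair}, its two vertices {\it twins}, and $q_i,y_i,p_{i+1}$ its {\it ports}. No vertex is a port of two pairs, and no twin is a port. The vertices of a pair have the same neighbors, so at most one of them lies in $X$. Exchanging $b_i$ and $b_i'$ is an automorphism of $G_k$, so we may assume that $b_i'\notin X$ for all $i<m$.

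\begin{lem}
\label{two}
If a vertex $v\in N[U]$ annihilates $x\in X$, then $PN(x)$ is a single vertex or a pair.
\end{lem}

\pf
Let $s$ and $t$ be distinct private neighbors of $x$. It is enough to show that $\{s,t\}$ is a pair. The graph $G_k$ has no triangle, so $v\notin\{s,t\}$, and $(x,s,v,t)$ is a 4-cycle. Apart from $(p_m,q_m,g,e)$, every 4-cycle of $G_k$ has a pair as two opposite vertices.

The vertex $x$ has a neighbor in $X$ and none in $U$. If $\{x,v\}$ were a pair, the same would hold for $v$, contrary to $v\in N[U]$.

Suppose that the cycle is $(p_m,q_m,g,e)$. Since $x$ is major, $x\in\{p_m,q_m\}$ and $v\in\{e,g\}$. The only neighbors of $v$ are $s$ and $t$, which are not in $U$, so $v\in U$. Let $v'$ be the other vertex of $\{e,g\}$. Then $v'\in N[U]$ and $N[v']=\{v',v,x\}$. The only private neighbor in this set is $v'$, and $v'$ is not the whole of $PN(x)$. So $v'$ annihilates no vertex, contrary to Proposition \ref{max}.
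\qed

As in \cite{Bol,ZSV}, we try to dominate $H$ by exchanging some vertices of $X$ for private neighbors. Let $F=F_0\cup F_1\cup F_2$, where
\begin{itemize}
\item $F_0$ consists of the vertices of $X$ annihilated by some vertex of $U$;
\item $F_1$ consists of the vertices $x\in X$ such that $PN(x)$ is a single vertex, and this vertex is a port of a pair disjoint from $X$;
\item $F_2$ consists of the twins in $X$ that have two neighbors in $X$.
\end{itemize}
Choose $x^*\in PN(x)$ for each $x\in F$, and put
$$
D=(X-F)\cup\{x^*:x\in F\}.
$$
Since $|D|=|X|<\ga(H)$, neither $D$ nor any set obtained from it by replacing vertices one for one dominates $H$. We will often use two consequences of the definition of $F$.

\smallskip
\noindent(A) {\it If $b_i\in X$ and $b_i'\in PN(x)$, then $x\notin F$.} Indeed, a vertex annihilating $x$ is $b_i'$ or a neighbor of $b_i$, so it is not in $U$. Moreover, $b_i'$ is not a port and $x$ is not a twin.

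\smallskip
\noindent(B) {\it If $x\in F$ is not a twin and $PN(x)$ contains no port, then $x\in F_0$. In particular, every vertex of $PN(x)$ then has a neighbor in $U$.}

\begin{lem}
\label{notW}
The set $D$ dominates $V(H)-W$.
\end{lem}

\pf
Clearly $D$ dominates $X$. It dominates $U$ by Proposition \ref{max} and the definition of $F_0$. It also dominates $PN(x)$ whenever $x\notin F$ or $|PN(x)|=1$.

Let $x\in F$ and $|PN(x)|\ge2$. Vertices of $F_1\cup F_2$ have only one private neighbor, so $x\in F_0$. By Lemma \ref{two}, $PN(x)$ is a pair $B_i$. This pair lies in $N[U]$ and is disjoint from $X$. The vertex $b_i$ annihilates some $z\in X$. As $N[b_i]$ contains no pair, Lemma \ref{two} gives $PN(z)=\{v\}$ with $v\in N[b_i]$. Here $v\ne b_i$, because $b_i\in PN(x)$ and $z\ne x$. Thus $v$ is a port of $B_i$ and $z\in F_1$. So $v\in D$, and $v$ dominates $B_i$.
\qed

\begin{lem}
\label{one}
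The only vertex of $H$ not dominated by $D$ is $p_m$. Moreover, $p_m\in W$ and $q_m\in F$.
\end{lem}

\pf
Let $w$ be a vertex not dominated by $D$. By Lemma \ref{notW}, $w\in W$. It has at least two neighbors in $X$. All of them are major and belong to $F$, and no two of them form a pair. The vertices of $G_k$ having two major neighbors that do not form a pair are the twins, the vertices $u_i,q_i$ $(1\le i<m)$, the vertices $p_i$ $(0\le i\le m)$ and, for odd $k$, the vertices $q_m$ and $b_m$. We exclude all of these except $p_m$.

\smallskip
\noindent(1) Let $w\in B_i$. If $b_i\in X$, then $b_i\in F_2$, and $b_i^*\in D$ is adjacent to $w$. So $B_i\cap X=\es$. At least two ports of $B_i$ lie in $X$, so neither vertex of $B_i$ is a private neighbor. One of these two ports is $q_i$ or $y_i$, and it has at most one neighbor outside $B_i$. It therefore cannot have both a neighbor in $X$ and a private neighbor, a contradiction.

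\smallskip
\noindent(2) Let $w=u_i$ or $w=p_i$ with $i<m$, and put $x=y_i$ or $x=q_i$, respectively. Then $x\in F$, and the neighbors of $x$ other than $w$ lie in $B_i$. Hence $b_i\in X$ and $PN(x)=\{b_i'\}$, contrary to (A).

\smallskip
\noindent(3) Let $w=q_i$ with $1\le i<m$. Then $p_i,b_i\in F$. Since $y_i\ad b_i$, the vertex $y_i$ is neither in $U$ nor a private neighbor of $u_i$. Thus $u_i$ has no neighbor in $U$, and $u_i\notin X$. The neighbor of $p_i$ in $X$ is therefore $b_{i-1}$, and (A) gives $PN(p_i)=\{u_i\}$. This contradicts (B).

\smallskip
So only $p_m$, $q_m$ and $b_m$ can be undominated.

\smallskip
\noindent(4) Let $w=q_m$. Then $p_m,b_m\in F$, so $w$ is the only undominated vertex. Suppose that $e\in X$. Then $PN(e)=\{g\}$, and $e\in D$ by (B). Replacing $e$ by $g$ gives a dominating set, since $p_m$ is dominated by $p_m^*$. Hence $e\notin X$, and so $b_{m-1}\in X$. By (A), $PN(p_m)=\{e\}$, and by (B), $g\in U$. Now $q_m\in N[U]$, but $N[q_m]=\{q_m,p_m,b_m,g\}$ contains no private neighbor. This contradicts Proposition \ref{max}.

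\smallskip
\noindent(5) Let $w=b_m$. Then $q_m\in F$. One of $p_m,g$ lies in $X$, and the other is the private neighbor of $q_m$. Thus $w$ is again the only undominated vertex. If $p_m\in X$, then $g$ has no neighbor in $U$, contrary to (B). Hence $g\in X$, $PN(g)=\{e\}$, and $p_m=q_m^*\in D$. By (B), $g\in D$. Replacing $g$ by $q_m$ gives a dominating set, since $e$ is dominated by $p_m$. This is a contradiction.

\smallskip
Therefore $w=p_m$, and its neighbors in $X$ are $b_{m-1}$ and $q_m$.
\qed

\begin{lem}
\label{last}
We have $PN(q_m)=\{g\}$, $e\in U$ and $b_m\in F_0$.
\end{lem}

\pf
As $p_m\in W$, one of $g,b_m$ lies in $X$, and the other is $q_m^*$. If $g\in X$, then $PN(g)=\{e\}$, and $g\in D$ by (B). Otherwise $g=q_m^*\in D$. So $g\in D$ in both cases.

If also $b_m\in D$, then replacing $g$ by $e$ gives a dominating set, by Lemma \ref{one}. Hence $b_m\notin D$. It follows that $q_m^*=g$, $b_m\in X$ and $b_m\in F$. Applying (B) to $q_m$ and to $b_m$, we obtain $e\in U$ and $b_m\in F_0$.
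\qed

We now move the undominated vertex towards the head, one cell at a time. Each step forces a whole cell to be present in $H$. For $0\le j\le m$, put
$$
D_j=(D-\{q_j,\dots,q_{m-1}\})\cup\{b_j,\dots,b_{m-1}\},
$$
so that $D_m=D$.

\begin{lem}
\label{chain}
For every $i<m$, we have $q_i,b_i\in X$, $PN(q_i)=\{b_i'\}$, $PN(b_i)=\{y_i\}$, $u_i\in U$ and $p_i\in W$. Moreover, $|D_i|\le|X|$, and $p_i$ is the only vertex not dominated by $D_i$.
\end{lem}

\pf
We use downward induction on $i$. Put $j=i+1$. By the induction hypothesis, or by Lemmas \ref{one} and \ref{last} if $j=m$, we know the following: $|D_j|\le|X|$; the vertex $p_j$ lies in $W$ and is the only vertex not dominated by $D_j$; and $q_j\in X$, while the other neighbor of $p_j$ in $C_j$ lies in $U$.

The second neighbor of $p_j$ in $X$ must be $b_i$. Since $b_i\notin D_j$, we have $b_i\in F$. As $p_j\in N[U]$, it annihilates some $x\in X$. The only vertex of $N[p_j]$ that can be a private neighbor is $b_i'$. Hence $PN(x)=\{b_i'\}$, and $x$ is one of $q_i,y_i$. Let $v$ be the other one.

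Because $b_i'$ is a private neighbor, $x$ is the only port of $B_i$ in $X$. Consequently $PN(b_i)=\{v\}$ and $b_i\notin F_2$. Also $b_i\notin F_1$, since the pair with port $v$ meets $X$. Thus $b_i\in F_0$, and $v$ has a neighbor in $U$. We have $v=b_i^*\in D_j$, and $x\in D_j$ by (A).

Let $D'=(D_j-\{x\})\cup\{b_i\}$, and let $t$ be the neighbor of $x$ in $G_k$ outside $B_i$. The vertex $b_i$ dominates $p_j$, $x$ and itself, and $v$ dominates $b_i'$. So $D'$ dominates every vertex except possibly $t$. Since $|D'|\le|X|$, the vertex $t$ belongs to $H$ and is not dominated by $D'$.

If $t$ were in $X$, then $t$ or $t^*$ would be in $D$, and hence in $D'$. So $t\notin X$. As $t$ is adjacent to $x$ and is not in $PN(x)$, we conclude that $t\in W$.

Suppose that $x=y_i$. Then $t=u_i\in W$ forces $p_i\in X$. But $v=q_i$ has a neighbor in $U$, and this can only be $p_i$, a contradiction. Hence $x=q_i$, $v=y_i$, $t=p_i$, $u_i\in U$ and $D'=D_i$.
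\qed

We can now finish the proof. By Lemma \ref{chain}, $H$ contains $C_0,\dots,C_{m-1}$, and $X$ has exactly two vertices in each of them. Since $p_0\in W$ is not dominated by $D_0$, we have $c\in X$ and $c\in F$. By (B), $c\in F_0$.

As $c\in X$, we have $PN(b_m)=\{y_m\}$, and Lemma \ref{last} gives $u_m\in U$. So $H$ contains $C_m$, and $X\cap C_m=\{q_m,b_m\}$.

If $k$ is odd, then $PN(c)=\{a\}$ and $a'\in U$. If $k$ is even, then one of $a,d$ lies in $X$, and the other is the private neighbor of $c$. The leaf attached to the first is its private neighbor, and the leaf attached to the second lies in $U$. In both cases $H$ contains the whole head. Therefore $H=G_k$ and $ir(G_k)=|X|=k$, which proves Theorem \ref{main}.
\qed

\begin{cor}
\label{cor}
(a) For every $k\ge5$, some $(k-1)$-irredundance perfect graph is not $k$-irredundance perfect.

(b) Let ${\cal C}$ be the class of triangle-free planar graphs of maximum degree at most 4 in which every block is $P_6$-free. No finite set of forbidden induced subgraphs characterizes irredundance perfection within ${\cal C}$.
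\end{cor}

\pf
Part (a) is witnessed by $G_k$. For (b), let $k$ be even. The graph $G_k$ is triangle-free and has maximum degree 4. Each of its blocks is $K_2$, a 4-cycle, $K_{2,3}$, or the subgraph induced by $C_i\cup\{p_{i+1}\}$ with $1\le i<m$. The last graph is $K_{2,3}$ with two of its vertices of degree 2 joined by a new path of length 3, so it is planar. It has seven vertices, nine edges and maximum degree 3. Any six of its vertices thus span at least six edges, so it is $P_6$-free. Hence $G_k\in{\cal C}$. All proper induced subgraphs of $G_k$ are irredundance perfect members of ${\cal C}$, so $G_k$ itself must be forbidden, for every even $k\ge6$.
\qed

Part (a) disproves Conjecture \ref{c1}, and part (b) disproves Conjecture \ref{c2}. Part (b) also shows that Theorem \ref{P6} has no finite analogue when $P_6$ is excluded only from the blocks.

The graphs $G_k$ contain long induced paths. Two classical theorems show that this is unavoidable for sparse examples.

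\begin{prop}
\label{sparse}
For all $s$ and $t$, only finitely many minimal irredundance imperfect graphs are $P_t$-free and have no $K_{s,s}$ subgraph.
\end{prop}

\pf
By Galvin, Rival and Sands \cite{GRS}, there is an $\ell=\ell(s,t)$ such that every graph with a path on $\ell$ vertices contains an induced $P_t$ or a $K_{s,s}$ subgraph. By Ding \cite{Din}, the graphs with no path on $\ell$ vertices contain no infinite antichain under the induced subgraph relation. The minimal irredundance imperfect graphs form an antichain.
\qed

The problem posed in \cite{ZSV}, to characterize the $P_7$-free irredundance perfect graphs, is not solved here. Theorem \ref{main} implies that the number of forbidden subgraphs needed for $P_t$-free graphs is not bounded independently of $t$. By Proposition \ref{sparse}, it can be infinite for a fixed $t$ only because of graphs with arbitrarily large bicliques. This leaves the following question.

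\begin{prob}
Is there a $t$ for which infinitely many minimal irredundance imperfect graphs are $P_t$-free?
\end{prob}

\end{document}
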